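\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cech}{\check{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tor}{Tor}

\title{A K\"unneth theorem for the sum metric in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be finite metric spaces and give $X\times Y$ the sum metric. Carlsson and Filippenko showed that the K\"unneth formula computes the Vietoris--Rips persistent homology $PH_n(X\times Y)$ for $n=0,1$, surjects onto it for $n=2$, and is false in general. We prove that in every dimension the formula is correct up to a factor $3/2$ in the scale parameter. The constant is optimal for each $n\ge2$, and once the formula is rescaled, no rule based on the barcodes of $X$ and $Y$ has a smaller worst-case error. For $n=2$ we determine the kernel of the surjection and obtain an exact formula for $PH_2(X\times Y)$. We show that an exact formula in all dimensions cannot be based on any invariant coarser than the isometry class. We also find the optimal constant, namely $2$, for products of arbitrarily many factors, and we sharpen the known additive error bound.
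\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Persistent homology describes a finite metric space $X$ through the homology of its Vietoris--Rips complexes at all scales $t\ge0$. With coefficients in a field $\kappa$, these groups form a graded module $PH_*(X)$ over the monoid ring $\kappa[\R_+]$, and this module is recorded by its barcode. We write $PH_*^{(t)}(X)$ for the homology at scale $t$.

Rips complexes grow very quickly with the number of points, so one would like to obtain the barcode of a product from the barcodes of its factors. For the maximum metric this can be done in all dimensions \cite{AAcircle,GP,LMO}. The sum metric $d_X+d_Y$ is much harder. Even for Hamming cubes \cite{AAcube,AV} and torus grids \cite{AABFS} only partial results are known.

Carlsson and Filippenko \cite{CF} compare $PH_n(X\times Y)$, for the sum metric, with the \emph{predicted module}
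\begin{multline}\label{eq:prediction}
PH_n(X,Y)\cong\bigoplus_{i+j=n}PH_i(X)\otimes PH_j(Y)\\
\oplus\bigoplus_{i+j=n-1}\Tor_1(PH_i(X),PH_j(Y)),
\end{multline}
where $\otimes$ and $\Tor$ are taken over $\kappa[\R_+]$. Their main theorem says that a natural map $\iota:PH_n(X,Y)\to PH_n(X\times Y)$ is bijective for $n=0,1$ and surjective for $n=2$. The cube $\{0,1\}^3$ shows that $\iota$ need not be injective for $n=2$ or surjective for $n=3$. Related K\"unneth formulas for filtered spaces appear in \cite{PSS,BM,GP}. Recently Mili\'cevi\'c \cite{Mil} extended them to $\ell^p$ combinations of filtrations and used them to approximate the persistent homology of $\ell^p$ products.

Our main result applies in every dimension.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be finite metric spaces and let $n\ge0$. There are linear maps
$$\rho_t:PH_n^{(t)}(X\times Y)\to PH_n^{(3t/2)}(X,Y),\qquad t\ge0,$$
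commuting with the structure maps, such that $\rho_t\circ\iota_t$ and $\iota_{3t/2}\circ\rho_t$ are the structure maps from scale $t$ to scale $3t/2$.
\hfill$\square$
\end{thm}

\begin{rmk}
Apply the induced matching theorem \cite{BL} on a logarithmic scale. For $n\ge1$ it gives a partial matching of predicted bars $[b,d)$ with true bars $[b',d')$ such that
$$\tfrac23b\le b'\le b,\qquad \tfrac23d\le d'\le d.$$
Every unmatched bar on either side has death at most $3/2$ times its birth.
\end{rmk}

A direct comparison of the two filtrations gives the factor $2$ and nothing better; see Section~\ref{sec:complexes}. The factor $3/2$ is the true one. In the next statement, $c$-interleavings are multiplicative (Definition~\ref{dfn:interleaving}).

\begin{thm}\label{thm:optimal}
For every $n\ge2$ and $1\le c<3/2$ there are finite metric spaces $X,X',Y$ with $PH_*(X)\cong PH_*(X')$ such that $PH_n(X\times Y)$ is $c$-interleaved neither with $PH_n(X,Y)$ nor with $PH_n(X'\times Y)$.
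\hfill$\square$
\end{thm}

These two theorems determine how accurately the barcodes of the factors can predict the barcode of the product. Fix $n\ge2$, and suppose that some rule builds from $PH_*(X)$ and $PH_*(Y)$ a module that is always $c$-interleaved with $PH_n(X\times Y)$. Then $PH_n(X\times Y)$ and $PH_n(X'\times Y)$ are $c^2$-interleaved whenever $PH_*(X)\cong PH_*(X')$, so $c\ge\sqrt{3/2}$. By Theorem~\ref{thm:main}, the rescaled K\"unneth formula $t\mapsto PH_n^{(t\sqrt{3/2})}(X,Y)$ attains this bound.

An exact formula therefore needs more input than barcodes. In dimension $2$, the extra input is the position of the quadrilaterals of each factor. They define a module $M_m(X)$ for each $m>0$, and a submodule $N(X,Y)$ of $PH_1(X)\otimes PH_1(Y)$; see Definition~\ref{dfn:squares}. Let $\mathcal D(X)$ be the multiset of finite death times in $PH_0(X)$.

\begin{thm}\label{thm:dim2}
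For finite metric spaces $X$ and $Y$, the kernel of $\iota$ in dimension $2$ is spanned by the cube classes of Section~\ref{sec:squares}, and
\begin{align*}
PH_2(X\times Y)\cong{}&PH_2(X)\oplus PH_2(Y)\oplus\frac{PH_1(X)\otimes PH_1(Y)}{N(X,Y)}\\
&\oplus\bigoplus_{m\in\mathcal D(Y)}M_m(X)\oplus\bigoplus_{m\in\mathcal D(X)}M_m(Y).
\end{align*}
\hfill$\square$
\end{thm}

A cube class is the boundary of a quadrilateral in one factor times an edge in the other. Thus the counterexample $\{0,1\}^2\times\{0,1\}$ of \cite{CF} is the model for every failure in dimension $2$.

One might hope that some enrichment of the barcode gives an exact formula in all dimensions at once. Any such enrichment must remember the whole space.

\begin{thm}\label{thm:rigidity}
Let $X$ and $X'$ be finite metric spaces. If $PH_*(X\times Y)\cong PH_*(X'\times Y)$ for every finite metric space $Y$, then $X$ and $X'$ are isometric.
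\hfill$\square$
\end{thm}

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:approx} we identify the predicted module with the \v{C}ech homology of $X\times Y$ in a suitable normed space, and we deduce Theorem~\ref{thm:main} from a Jung-type inequality in that space. The same section contains two complements. The first improves the additive bound $\min(\diam X,\diam Y)$ of \cite[Theorem~1.4]{CF}. Here $\rad X=\min_x\max_{x'}d_X(x,x')$.

\begin{thm}\label{thm:additive}
The additive interleaving distance between $PH_n(X,Y)$ and $PH_n(X\times Y)$ is at most $\frac12\min(\rad X,\rad Y)$. The constant $\frac12$ cannot be lowered.
\hfill$\square$
\end{thm}

The second shows that the error does not accumulate when the K\"unneth formula is iterated.

\begin{thm}\label{thm:many}
For a product of any number $k$ of finite metric spaces with the sum metric, Theorem~\ref{thm:main} holds for the iterated K\"unneth formula with $2$ in place of $3/2$. No constant smaller than $2$ works for all $k$.
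\hfill$\square$
\end{thm}

We do not determine the best constant for a fixed $k\ge3$. Section~\ref{sec:dim2} proves Theorem~\ref{thm:dim2}, and Section~\ref{sec:limits} proves Theorems~\ref{thm:optimal} and~\ref{thm:rigidity}. The topological tools that we quote are stated in Section~\ref{sec:appendix}.

\begin{ex}\label{ex:torus}
Let $\Gamma_a$ be the vertex set of a cycle of length $a\ge4$ with its path metric, and put $\tau_a=\lceil a/3\rceil$. In Section~\ref{sec:torus} we use Theorem~\ref{thm:dim2} to show that
$$PH_2(\Gamma_a\times\Gamma_b)\cong[2,e)\oplus[\tau_a,\tau_a+1)^{\nu(a,b)}\oplus[\tau_b,\tau_b+1)^{\nu(b,a)},$$
where $e=\lfloor(\min(a,b)+1)/3\rfloor+1$ and $\nu$ is given by the table.
\begin{center}
\begin{tabular}{c|ccc}
$a \bmod 3$ & $0$ & $1$ & $2$\\ \hline
$\nu(a,b)$ & $b\tau_a-1$ & $0$ & $b-1$
\end{tabular}
\end{center}
At scale $\tau$, the second Betti number of $\Gamma_a\times\Gamma_a$ is therefore $6\tau^2-1$, $6\tau-3$ and $0$ for $a=3\tau$, $3\tau-1$ and $3\tau-2$ respectively. The first two values agree with homotopy types proved in \cite{AABFS}. The third agrees with a conjecture made there.
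\hfill$\square$
\end{ex}

\section{Rips complexes and the predicted module}\label{sec:prelim}

This section describes the two modules in terms of simplicial complexes and recalls what we need from \cite{CF}. Chains and homology have coefficients in $\kappa$.

\subsection{Complexes}\label{sec:complexes}

For a finite metric space $X$, the Rips complex $X(t)$ consists of the nonempty subsets of diameter at most $t$. It is empty for $t<0$. The full simplex on a set $A$ is $\Delta^A$.

For $\sigma\subset X\times Y$, let $\sigma_X$ and $\sigma_Y$ be its projections. For $u,v\in X\times Y$ we write $d_X(u,v)$ and $d_Y(u,v)$ for the distances between their coordinates. Put
$$U_t=\{\sigma:\diam\sigma_X+\diam\sigma_Y\le t\},\qquad V_t=(X\times Y)(t).$$
Then $U_t\subset V_t$. The filtered simplicial sets of \cite{CF} consist of the ordered tuples that span simplices of these complexes. Hence
$$PH_n^{(t)}(X,Y)=H_n(U_t),\qquad PH_n^{(t)}(X\times Y)=H_n(V_t),$$
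and $\iota_t$ is induced by the inclusion. Formula \eqref{eq:prediction} is \cite[Theorem~1.6]{CF}.

Clearly $V_t\subset U_{2t}$. The four points $(\pm1,0),(0,\pm1)$ of $\R\times\R$ show that the $2$ in this inclusion cannot be reduced.

For complexes $K$ on $X$ and $L$ on $Y$, let $K\boxtimes L=\{\sigma:\sigma_X\in K,\ \sigma_Y\in L\}$. We use the standard fact that the projections give a natural homotopy equivalence $|K\boxtimes L|\to|K|\times|L|$.

\subsection{Bars and interleavings}

We write $[a,b)$ for the module that is $\kappa$ at the scales $a\le t<b$ and zero at all others. By \cite[Section~2.2]{CF},
\begin{equation}\label{eq:bars}
\begin{aligned}
{[a,b)}\otimes[c,d)&\cong[a+c,\min(a+d,b+c)),\\
\Tor_1([a,b),[c,d))&\cong[\max(a+d,b+c),b+d).
\end{aligned}
\end{equation}

\begin{dfn}\label{dfn:interleaving}
Let $c\ge1$. Modules $F$ and $G$ are {\bf $c$-interleaved} if there are linear maps $F^{(t)}\to G^{(ct)}$ and $G^{(t)}\to F^{(ct)}$, commuting with the structure maps, whose composites are the structure maps from $t$ to $c^2t$. Additive interleavings are defined in the same way with $t+\delta$ in place of $ct$. The {\bf additive interleaving distance} is the infimum of the admissible $\delta$.
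\end{dfn}

We also need the low-dimensional homology of cycles, which is due to Adamaszek \cite{Ada}. Let $a\ge4$ and $\tau=\lceil a/3\rceil$. For $1\le t<\tau$ the complex $\Gamma_a(t)$ is homotopy equivalent to a circle, and its first homology is detected by the winding number. Moreover
\begin{equation}\label{eq:cycle}
PH_1(\Gamma_a)\cong[1,\tau),\qquad
PH_2(\Gamma_a)\cong\begin{cases}[\tau,\tau+1)^{\tau-1}&\text{if }3\mid a,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{The K\"unneth theorem up to a constant factor}\label{sec:approx}

In Section~\ref{sec:cech} we place a \v{C}ech complex between $U_t$ and $V_t$ and prove Theorem~\ref{thm:main}. Sections~\ref{sec:additive} and~\ref{sec:many} prove Theorems~\ref{thm:additive} and~\ref{thm:many}. The use of an ambient $\ell^\infty$ space follows \cite{LMO}, and the comparison of Rips and \v{C}ech complexes through Jung's constant goes back to \cite{dSG}.

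\subsection{A \v{C}ech model for the predicted module}\label{sec:cech}

We allow $k$ factors $X_1,\dots,X_k$. Let $V_t$ be the Rips complex of their product, and let $U_t$ consist of the sets $\sigma$ with $\sum_i\diam\sigma_{X_i}\le t$. By repeated use of \cite[Theorem~1.6]{CF}, the module $H_*(U_t)$ is obtained by iterating \eqref{eq:prediction}.

Embed $X_i$ isometrically in $E_i=(\R^{X_i},\|\cdot\|_\infty)$ by $x\mapsto d(x,\cdot)$, and give $E=\bigoplus_iE_i$ the sum norm. Let $\Cech_t$ be the complex of those subsets of $\prod_iX_i$ that lie in a closed ball of $E$ of radius $t/2$.

Balls in $E_i$ are boxes, and boxes that meet pairwise have a common point. So for every $\sigma$ and every $i$ we have the following.
\begin{itemize}
\item[(H)] If numbers $r_v$, $v\in\sigma$, satisfy $\|u_i-v_i\|\le r_u+r_v$ for all $u,v\in\sigma$, then some $p_i\in E_i$ satisfies $\|p_i-v_i\|\le r_v$ for all $v\in\sigma$.
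\end{itemize}
Taking $r_v=\frac12\diam\sigma_{X_i}$ gives the first inclusion in
\begin{equation}\label{eq:sandwich}
U_t\subset\Cech_t\subset V_t\subset\Cech_{2t}.
\end{equation}
The second is the triangle inequality. For the third, center the ball at a vertex of $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:jung} below gives $V_t\subset\Cech_{3t/2}$. Proposition~\ref{prp:cech} below shows that $U_{3t/2}\subset\Cech_{3t/2}$ is an isomorphism on homology. Define $\rho_t$ as the composite
$$H_n(V_t)\to H_n(\Cech_{3t/2})\xleftarrow{\ \cong\ }H_n(U_{3t/2}).$$
All the maps involved are induced by inclusions, and $\Cech_{3t/2}\subset V_{3t/2}$. Hence $\rho$ commutes with the structure maps, and both composites with $\iota$ are structure maps.
\end{proof}

\begin{prp}\label{prp:cech}
For any number of factors and any $t\ge0$, the inclusion $U_t\subset\Cech_t$ induces an isomorphism on homology.
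\end{prp}

\begin{proof}
For a nonempty set $\sigma$ of vertices, put
\begin{align*}
P(\sigma)&=\Big\{p\in E:\sum_i\max_{v\in\sigma}\|p_i-v_i\|\le t/2\Big\},\\
P'(\sigma)&=\Big\{p\in E:\max_{v\in\sigma}\sum_i\|p_i-v_i\|\le t/2\Big\}.
\end{align*}
These sets are compact and convex, and they shrink as $\sigma$ grows. We have $P(\sigma)\subset P'(\sigma)$, with equality when $\sigma$ is a single vertex. By (H) and the triangle inequality, $P(\sigma)$ is nonempty exactly when $\sigma\in U_t$. By definition, $P'(\sigma)$ is nonempty exactly when $\sigma\in\Cech_t$. Consider the compact spaces
$$\mathcal U=\bigcup_\sigma P(\sigma)\times|\Delta^\sigma|\ \subset\ \mathcal C=\bigcup_\sigma P'(\sigma)\times|\Delta^\sigma|.$$

The second projection maps $\mathcal U$ onto $|U_t|$ and $\mathcal C$ onto $|\Cech_t|$. The fibers over an interior point of $\sigma$ are the convex sets $P(\sigma)$ and $P'(\sigma)$.

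The first projection maps both spaces onto $B=\bigcup_vP(\{v\})$. The fiber of $\mathcal C$ over $p\in B$ is the full simplex on the vertices within $t/2$ of $p$. The fiber of $\mathcal U$ is the nonempty complex $\{\sigma:p\in P(\sigma)\}$. Let $z_i\in X_i$ be a point nearest to $p_i$. Adding the vertex $z=(z_i)$ to $\sigma$ changes none of the maxima in the definition of $P(\sigma)$, so this complex is a cone with apex $z$.

By Theorem~\ref{thm:VB}, all four projections are isomorphisms on homology. The two projections to $B$ show that $\mathcal U\subset\mathcal C$ is an isomorphism on homology. The other two then give the same conclusion for $U_t\subset\Cech_t$.
\end{proof}

\begin{lem}\label{lem:jung}
For two factors, $V_t\subset\Cech_{3t/2}$.
\end{lem}

\begin{proof}
Let $\sigma\in V_t$ and $u,v,w\in\sigma$. The triangle inequalities in $X$ and $Y$ give
\begin{align*}
2d_X(u,v)&\le d_X(u,v)+d_X(u,w)+d_X(v,w),\\
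2d_Y(v,w)&\le d_Y(u,v)+d_Y(u,w)+d_Y(v,w).
\end{align*}
The right sides add up to the perimeter of the triangle $uvw$ in $X\times Y$. Therefore
\begin{equation}\label{eq:key}
d_X(u,v)+d_Y(v,w)\le 3t/2.
\end{equation}
Put $r_v=\frac12\max_{u\in\sigma}d_X(u,v)$ and $r'_v=\frac12\max_{w\in\sigma}d_Y(v,w)$. These satisfy the hypothesis of (H) in the first and second factor respectively. So some $p\in E$ is within $r_v+r'_v$ of every $v\in\sigma$. By \eqref{eq:key}, $r_v+r_v'\le3t/4$.
\end{proof}

\begin{rmk}\label{rmk:l2}
The argument also applies to the metric $(d_X^2+d_Y^2)^{1/2}$, if each sum over the two factors is replaced by the Euclidean norm. Only \eqref{eq:key} changes. Take $t=1$ and write $d_X(u,v)=\cos\alpha$ and $d_Y(v,w)=\cos\beta$ with $\alpha,\beta\in[0,\pi/2]$. Then $d_X(u,w)\ge\cos\alpha-\sin\beta$ and $d_Y(u,w)\ge\cos\beta-\sin\alpha$. If $\alpha+\beta<\pi/6$, these two bounds are positive and their squares add up to $2-2\sin(\alpha+\beta)>1$, which is impossible. Hence
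$$\cos^2\alpha+\cos^2\beta=1+\cos(\alpha+\beta)\cos(\alpha-\beta)\le1+\sqrt3/2.$$
This gives the constant $(1+\sqrt3)/2$, in place of the constant $\sqrt2$ from a direct comparison. We do not know whether it is optimal.
\end{rmk}

\subsection{The additive bound}\label{sec:additive}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
We may assume that $\delta=\rad Y\le\rad X$. Choose $y_0$ within $\delta$ of every point of $Y$. The map $r(x,y)=(x,y_0)$ is a simplicial retraction of both $U_t$ and $V_t$ onto a copy of $X(t)$. So each of the two modules is the direct sum of $PH_n(X)$ and $\ker r_*$.

If $\sigma\in U_t$ then $\sigma\cup r(\sigma)\in U_{t+\delta}$, and the same holds for $V_t$. Thus $r$ is contiguous to the inclusion from scale $t$ to scale $t+\delta$. It follows that this structure map vanishes on $\ker r_*$. The structure maps on $PH_n(X)$, together with the zero maps on the kernels, now form an additive $\delta/2$-interleaving.

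Let $I=\{0,1\}$. By \eqref{eq:bars}, $PH_2(I^2,I)\cong[2,3)$, while $PH_2(I^3)=0$ by \cite{CF}. The distance between these modules is $\frac12=\frac12\rad I$.
\end{proof}

\subsection{Many factors}\label{sec:many}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For the upper bound, repeat the proof of Theorem~\ref{thm:main} with the last inclusion of \eqref{eq:sandwich} in place of Lemma~\ref{lem:jung}.

For the lower bound, let $k\ge3$ and $r=k/2+\sqrt{k\log k}$. Let every factor be $\Gamma_a$, where $a>6r$. In particular $a>3k$.

We first claim that $H_k(U_t)=0$ for $t<k$. The barcode of $\Gamma_a$ has integer or infinite endpoints, and each of its bars in dimension $j$ is born no earlier than $\min(j,k)$. By \eqref{eq:bars}, the birth of a tensor product of two bars is the sum of their births, and the birth of a nonzero $\Tor_1$ is at least $1$ later. So both properties are preserved by \eqref{eq:prediction}, which proves the claim.

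Next we show that $H_k(V_r)\to H_k(V_t)$ is nonzero for $r\le t\le2r$. We use the connectivity estimate for Hamming cubes from \cite{BG}. Let $j\le k$. By Hoeffding's inequality, a uniformly random point of $I^j$ is farther than $r$ from a given point with probability at most $k^{-2}$. Since $2k\cdot k^{-2}<1$, any $2k$ points of $I^j$ are within $r$ of a common point. By Theorem~\ref{thm:meshulam}, $I^j(r)$ is $(k-1)$-connected.

The product of the $k$ polygons is a cubical torus. To each of its cubes $F$ assign the Rips complex at scale $r$ of the vertex set of $F$, which is a copy of $I^j(r)$ inside $V_r$. Lemma~\ref{lem:carrier}(a) gives a chain map $\varphi$, carried by this assignment, from the cellular chains of the torus to $C_*(V_r)$. The projection $|V_t|\to|\Gamma_a(t)|^k$ sends the complex assigned to $F$ into $F$ itself. By Lemma~\ref{lem:carrier}(b), it sends the image under $\varphi$ of the fundamental class to the class of the torus in $|\Gamma_a(t)|^k$. That class is nonzero, because $t<a/3$.

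If Theorem~\ref{thm:main} holds for this product with a constant $c\le2$, then the nonzero map $H_k(V_r)\to H_k(V_{cr})$ factors through $H_k(U_{cr})$. Hence $c\ge k/r$, and $k/r\to2$ as $k\to\infty$.
\end{proof}

\section{The K\"unneth theorem in dimension $2$}\label{sec:dim2}

We enlarge a chain model of $U_t$ by one $3$-chain for each product of a quadrilateral and an edge. Section~\ref{sec:squares} makes this construction, and Section~\ref{sec:splitting} computes its second homology. Section~\ref{sec:comparison} shows that the result is $H_2(V_t)$, and Section~\ref{sec:torus} treats torus grids.

The proof of Theorem~\ref{thm:dim2} does not use the triangle inequality. Applied to $d_X^p$ and $d_Y^p$, it therefore computes $PH_2$ of the $\ell^p$ product for every finite $p$.

\subsection{Squares and cubes}\label{sec:squares}

Filling in quadrilaterals is a basic device of discrete homotopy theory \cite{BKLW}. Here we must keep track of the sides and the diagonals separately.

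\begin{dfn}\label{dfn:squares}
Let $s\le t$. An {\bf $(s,t)$-square} in $X$ is a chain
$$q=[x_0,x_1,x_2]+[x_0,x_2,x_3]\in C_2(X(t)),$$
where the points $x_i$, $i\in\mathbb Z/4$, are distinct, $d_X(x_i,x_{i+1})\le s$ and $d_X(x_i,x_{i+2})\le t$. Thus $\partial q$ is a cycle in $X(s)$. Let $S^{s,t}(X)$ be the span of the $(s,t)$-squares.

For $m>0$, define $M_m(X)$ by
$$M_m^{(t)}(X)=H_2\big(X(t),X(t-m)\big)\big/\langle\text{$(t-m,t)$-squares}\rangle,$$
with structure maps induced by inclusion.

The degree $t$ part of $N(X,Y)\subset PH_1(X)\otimes PH_1(Y)$ is spanned by the elements $[\partial q]\otimes\beta$, where $0\le s\le t$, $q$ is an $(s,t)$-square in $X$, $[\partial q]\in H_1(X(s))$ and $\beta\in H_1(Y(t-s))$, together with the corresponding elements for squares in $Y$.
\end{dfn}

Inside $C_*(\Delta^X)\otimes C_*(\Delta^Y)$, consider the subcomplex
$$D_t=D_t(X,Y)=\sum_{a+b\le t}C_*(X(a))\otimes C_*(Y(b)).$$
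It has a basis of tensors $A\otimes B$ of oriented simplices with $\diam A+\diam B\le t$. By Lemma~\ref{lem:carrier}, we can fix an augmentation-preserving chain map
$$\nabla:C_*(\Delta^X)\otimes C_*(\Delta^Y)\to C_*(\Delta^{X\times Y})$$
with $\nabla(A\otimes B)\in C_*(\Delta^{A\times B})$.

The restriction $\nabla:D_t\to C_*(U_t)$ is a chain homotopy equivalence. Indeed, there is a map in the other direction carried by $\sigma\mapsto C_*(\Delta^{\sigma_X})\otimes C_*(\Delta^{\sigma_Y})$. The two composites share with the identity maps the acyclic carriers $A\otimes B\mapsto C_*(\Delta^A)\otimes C_*(\Delta^B)$ and $\sigma\mapsto C_*(\Delta^{\sigma_X\times\sigma_Y})$. We use $\nabla$ to identify $H_*(D_t)$ with $PH^{(t)}_*(X,Y)$.

Now put
$$D_t^+=D_t+\sum_{0\le s\le t}\Big(S^{s,t}(X)\otimes C_1(Y(t-s))+C_1(X(t-s))\otimes S^{s,t}(Y)\Big).$$
If $q$ is an $(s,t)$-square and $f$ is an edge of length at most $t-s$, then $\partial(q\otimes f)=\partial q\otimes f+q\otimes\partial f$ lies in $D_t$. We call its class in $H_2(D_t)$ a {\bf cube class}, and we use the same name when the roles of $X$ and $Y$ are exchanged. The complexes $D_t^+$ increase with $t$ and differ from $D_t$ only in degree $3$. Hence
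\begin{equation}\label{eq:quotient}
H_2(D_t^+)=H_2(D_t)/\langle\text{cube classes}\rangle.
\end{equation}

Theorem~\ref{thm:dim2} follows from \eqref{eq:quotient} and Propositions~\ref{prp:splitting} and~\ref{prp:comparison}.

\subsection{Splitting along spanning trees}\label{sec:splitting}

Choose a point $x_*\in X$ and a minimum spanning tree $T_X$. For each $a\ge0$, the edges $e\in T_X$ of length $|e|\le a$ form a spanning forest of $X(a)$. In particular, the lengths of the edges of $T_X$ form the multiset $\mathcal D(X)$. We obtain a decomposition of chain complexes
\begin{equation}\label{eq:split}
C_*(X(a))=\kappa x_*\oplus\bigoplus_{e\in T_X}J_e(a)\oplus R_X(a),
\end{equation}
compatible with the inclusions as $a$ grows. Here $J_e(a)$ is spanned by $\partial e$ when $0\le a<|e|$, and by $\partial e$ and $e$ when $a\ge|e|$. The last summand is
$$R_X(a)=\big(\cdots\to C_3(X(a))\to C_2(X(a))\to Z_1(X(a))\to0\big),$$
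where $Z_1$ denotes the $1$-cycles. We decompose $C_*(Y(b))$ in the same way.

For filtered complexes $F$ and $G$, write $(F\otimes G)_t=\sum_{a+b\le t}F(a)\otimes G(b)$. Then $D_t$ is the direct sum of the complexes $(F\otimes G)_t$, where $F$ and $G$ run over the summands for $X$ and $Y$.

\begin{prp}\label{prp:splitting}
The module $t\mapsto H_2(D_t^+)$ is isomorphic to the right side of the formula in Theorem~\ref{thm:dim2}.
\end{prp}

\begin{proof}
Squares in $X$ lie in $R_X$. The space $C_1(Y(t-s))$ is the direct sum of $Z_1(Y(t-s))$ and the span of the edges $f\in T_Y$ with $|f|\le t-s$. So the chains added to $D_t$ respect the decomposition, and they affect only the summands $R_X\otimes J_f$, $J_e\otimes R_Y$ and $R_X\otimes R_Y$. We compute $H_2$ of each summand. All the identifications commute with increasing $t$.

The summands that involve neither $R_X$ nor $R_Y$ vanish above degree $2$. Their only possible generator in degree $2$ is $e\otimes f$, which is not a cycle. So they contribute nothing.

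The summands $R_X\otimes\kappa y_*$ and $\kappa x_*\otimes R_Y$ contribute $PH_2(X)$ and $PH_2(Y)$.

Let $f\in T_Y$ have length $m$. The enlarged summand $R_X\otimes J_f$ is
$$R_X(t)\otimes\partial f\ \oplus\ R'\otimes f,\qquad R'=R_X(t-m)+S^{t-m,t}(X).$$
This is the mapping cone of the inclusion $R'\subset R_X(t)$, so its homology is that of $R_X(t)/R'$. In degree $2$ we get the chains $c\in C_2(X(t))$ whose boundary lies in $X(t-m)$, modulo $\partial C_3(X(t))+C_2(X(t-m))+S^{t-m,t}(X)$. This is $M_m^{(t)}(X)$. By symmetry, $J_e\otimes R_Y$ contributes $M_{|e|}(Y)$.

Finally, $(R_X\otimes R_Y)_t$ is the degree $t$ part of a tensor product of complexes of graded free $\kappa[\R_+]$-modules, each of which starts in degree $1$. By right exactness, its $H_2$ is the degree $t$ part of $PH_1(X)\otimes PH_1(Y)$. The added chains are $q\otimes\gamma$ with $q\in S^{s,t}(X)$ and $\gamma\in Z_1(Y(t-s))$, together with their mirror images. Their boundaries span the degree $t$ part of $N(X,Y)$.
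\end{proof}

\subsection{Comparison with the Rips complex}\label{sec:comparison}

\begin{prp}\label{prp:comparison}
The map $\nabla$ induces an isomorphism $H_2(D_t^+)\to H_2(V_t)$.
\end{prp}

\begin{proof}
We first check that cube classes vanish in $V_t$. Let $q$ be an $(s,t)$-square on $x_0,\dots,x_3$, and let $f=[y,y']$ have length at most $t-s$. Among the eight points $(x_i,y),(x_i,y')$, call $(x_i,y)$ and $(x_{i+2},y')$ opposite. Any two points that are not opposite are within distance $t$. So the subsets containing no opposite pair form a subcomplex of $V_t$. This subcomplex is the boundary of a $4$-dimensional cross-polytope, hence a $3$-sphere. It contains the $2$-cycle $\nabla\partial(q\otimes f)$, which is therefore a boundary. By \eqref{eq:quotient}, the map in the proposition is well defined.

By Lemma~\ref{lem:small} below and Lemma~\ref{lem:carrier}(a), there is a chain map $\psi:C_*(V_t)\to D_t^+$, defined in degrees at most $3$ and carried by $\sigma\mapsto D_t^+(\sigma_X,\sigma_Y)$.

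If $A\otimes B$ is a basis element of $D_t$, then $D_t^+(A,B)=C_*(\Delta^A)\otimes C_*(\Delta^B)$ is acyclic. This carrier carries both $\psi\nabla$ and the inclusion $D_t\subset D_t^+$. So every $2$-cycle $z$ of $D_t$ is homologous to $\psi\nabla z$ in $D_t^+$. If $\nabla z=\partial c$ in $V_t$, then $\psi\nabla z=\partial\psi c$. This proves injectivity.

In degrees at most $2$, the map $\psi$ takes values in $D_t$. In these degrees, $\nabla\psi$ and the identity are both carried by $\sigma\mapsto C_*((\sigma_X\times\sigma_Y)(t))$, which is acyclic by Lemma~\ref{lem:small}(i). So every $2$-cycle $z$ of $V_t$ is homologous to $\nabla\psi z$. This proves surjectivity, and so recovers the surjectivity statement of \cite{CF}.
\end{proof}

It remains to prove the lemma used above.

\begin{lem}\label{lem:small}
Let $\sigma\in V_t$, and put $A=\sigma_X$ and $B=\sigma_Y$.
\begin{enumerate}
\item[(i)] If $\sigma$ has at most three vertices, then $D_t^+(A,B)$ is acyclic and $(A\times B)(t)$ is a cone.
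\item[(ii)] If $\sigma$ has four vertices, then $H_2(D_t^+(A,B))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We claim that $\rad A+\rad B\le t$. This is clear when $\sigma$ has at most two vertices. For a triangle, the vertex opposite an edge of greatest $X$-length shows that $\rad A$ is at most the median of the three $X$-lengths. So at least two of the three edges have $X$-length at least $\rad A$. Likewise, at least two have $Y$-length at least $\rad B$. Some edge has both properties, and the claim follows.

Consequently $(A\times B)(t)$ is a cone whose apex is a pair of centers.

Neither $A$ nor $B$ contains a square, so $D_t^+(A,B)=D_t(A,B)$. Apply \eqref{eq:split} to $A$ and $B$. The complex $R_A(a)$ is zero unless $A$ has three points and $a\ge\diam A$. In that case it is the acyclic complex spanned by the triangle and its boundary. Hence every summand of $D_t(A,B)$ that involves $R_A$ is acyclic, and similarly for $R_B$.

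Edges $e\in T_A$ and $f\in T_B$ satisfy $|e|\le\rad A$ and $|f|\le\rad B$, so $|e|+|f|\le t$. Thus each summand $J_e\otimes J_f$, $J_e\otimes\kappa y_*$ and $\kappa x_*\otimes J_f$ has all its generators present at scale $t$, and is acyclic. Only $\kappa x_*\otimes y_*$ is left.

(ii) Apply Proposition~\ref{prp:splitting} to $A$ and $B$. Both $A(t)$ and $B(t)$ are full simplices, so the first two terms vanish at scale $t$.

A flag complex on at most four vertices has nonzero $H_1$ only if it is a $4$-cycle. So for $s\le t$, the group $H_1(A(s))$ is spanned by boundaries of $(s,t)$-squares. It follows that $N(A,B)$ is all of $PH_1(A)\otimes PH_1(B)$ in degree $t$. Since $H_2(A(t),A(t-m))\cong H_1(A(t-m))$ via the boundary map, it also follows that $M_m^{(t)}(A)=0$. By symmetry, $M_m^{(t)}(B)=0$.
\end{proof}

\subsection{Example: torus grids}\label{sec:torus}

We prove the formula of Example~\ref{ex:torus}. Write $\tau=\tau_a$. All distances are integers, so it is enough to consider integer scales.

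Consider a $(\tau-1,\tau)$-square in $\Gamma_a$, and lift its sides to integer steps $\delta_1,\dots,\delta_4$ with $|\delta_i|\le\tau-1$. Their sum is $0$ or $\pm a$.

If the sum is $0$, the square lifts to $\mathbb Z$. The two neighbors of the leftmost vertex are then within $\tau-1$ of each other. Triangulating along this diagonal shows that the square vanishes in $H_2(\Gamma_a(\tau),\Gamma_a(\tau-1))$.

Otherwise we may assume that the sum is $a$ and that $\delta_1+\delta_2\ge a/2$. One diagonal then has length $a-\delta_1-\delta_2\ge a-2\tau+2$, which forces $a=3\tau-2$. For this value of $a$, the steps $\tau-1,\tau-1,\tau-1,1$ do give a $(\tau-1,\tau)$-square of winding number $1$.

By \eqref{eq:cycle} and the exact sequence of the pair, $H_2(\Gamma_a(t),\Gamma_a(t-1))$ vanishes unless $t=\tau$. At $t=\tau$ its dimension is $\tau$ if $3\mid a$, and $1$ otherwise. Hence $M_1(\Gamma_a)$ consists of $\tau$, $0$ or $1$ copies of $[\tau,\tau+1)$ for $a\equiv0$, $1$ or $2$ modulo $3$. It occurs $b-1$ times in Theorem~\ref{thm:dim2}. Adding $PH_2(\Gamma_a)$ gives $\nu(a,b)$ bars.

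Finally, $PH_1(\Gamma_a)\otimes PH_1(\Gamma_b)\cong[2,\min(\tau_a,\tau_b)+1)$. The boundary of an $(s,t)$-square in $\Gamma_a$ can be nonzero in $H_1(\Gamma_a(s))$ only if $s\le\tau_a-1$ and $t\ge\tau_a$. By the computation above, squares in $\Gamma_a$ kill the tensor product at scale $\tau_a$ when $a\equiv1\pmod3$, and have no effect otherwise. The same holds for $\Gamma_b$. What remains is the bar $[2,e)$.

\section{The limits of a K\"unneth formula}\label{sec:limits}

Section~\ref{sec:optimal} constructs two spaces with the same barcodes that behave as differently in a product as Theorem~\ref{thm:main} allows. Section~\ref{sec:rigidity} shows that the barcodes of products determine a space.

\subsection{Optimality of the constant}\label{sec:optimal}

Fix $n\ge2$ and an integer $h\ge2$. For an integer $r\ge1$ let $\Sigma_r=\{x\in\mathbb Z^n:\|x\|_\infty=r\}$, and let $e_1,\dots,e_n$ be the standard basis. Put
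$$X=\Sigma_h\cup\{je_1:j\in\mathbb Z,\ h<j\le\ell\},\qquad X'=\Sigma_{2h},$$
where $\ell$ is chosen so that $X$ and $X'$ have the same number of points. Give both sets the metric $\min(\|x-x'\|_\infty,2h)$. Let $Y$ be $\Gamma_7$ with all distances multiplied by $h$.

Each of $X$ and $X'$ carries an $(n-1)$-sphere that dies at scale $2h$. In $X$ it is filled by a cross-polytope with sides of length $h$. In $X'$ it dies only because the metric is truncated.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Choose $h$ so large that $c(h+1)\le3h/2$. By Lemma~\ref{lem:samebars} below, $PH_*(X)\cong PH_*(X')$. Hence $PH_n(X,Y)\cong PH_n(X',Y)$.

Let $F$ be either $PH_n(X',Y)$ or $PH_n(X'\times Y)$, and let $G=PH_n(X\times Y)$. A $c$-interleaving would factor the structure map $F^{(h+1)}\to F^{(2ch)}$ as
$$F^{(h+1)}\to G^{(c(h+1))}\to G^{(3h/2)}\to G^{(2h)}\to F^{(2ch)}.$$
This composite is zero by Lemma~\ref{lem:dies}. But $2h\le2ch<3h$, so the structure map is nonzero by Lemma~\ref{lem:survives}.
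\end{proof}

For a finite set $A\subset\R^n$, the $\ell^\infty$ Rips complex at scale $s$ is the nerve of the cubes $a+[-s/2,s/2]^n$, $a\in A$. By the functorial nerve theorem \cite{BKRR}, it has the homology of their union $\Omega(A,s)$, naturally in $A$ and $s$. For $1\le s<2r$ we have
\begin{equation}\label{eq:shell}
\Omega(\Sigma_r,s)=\{p:r-s/2\le\|p\|_\infty\le r+s/2\},
\end{equation}
and the inclusion of this shell in $\R^n\setminus\{0\}$ is a homotopy equivalence.

\begin{lem}\label{lem:samebars}
The spaces $X$ and $X'$ have the same barcodes. Moreover, the set $O=\{\pm he_1,\dots,\pm he_n\}\subset X$ gives a surjection $H_{n-1}(O(h))\to H_{n-1}(X(h))$.
\end{lem}

\begin{proof}
The complexes $X(s)$ and $X'(s)$ are discrete for $s<1$, and are full simplices for $s\ge2h$.

For $1\le s<2h$ the truncation plays no role. The set $\Omega(X',s)$ is a shell. The set $\Omega(X,s)$ is the union of a shell and the box $[h+1-s/2,\ell+s/2]\times[-s/2,s/2]^{n-1}$. This box avoids the origin and meets the shell in a nonempty box. So both sets include into $\R^n\setminus\{0\}$ by homotopy equivalences. The two barcodes therefore agree in dimension $0$, and each has exactly one further bar, namely $[1,2h)$ in dimension $n-1$.

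The set $\Omega(O,h)$ contains the boundary of $[-h/2,h/2]^n$, which generates $H_{n-1}(\R^n\setminus\{0\})$. This gives the second statement.
\end{proof}

\begin{lem}\label{lem:dies}
For $X\times Y$, the map $H_n(V_{3h/2})\to H_n(V_{2h})$ is zero.
\end{lem}

\begin{proof}
For $A\subset X$ and an edge $f=\{y,y'\}$ of the $7$-cycle, put
$$W(A,f)=\Delta^{A\times\{y\}}\cup\big(A(h)\boxtimes\Delta^f\big)\cup\Delta^{A\times\{y'\}},$$
and let $W=\bigcup_fW(X,f)$. Then $W\subset V_{2h}$.

A simplex of $V_{3h/2}$ lies over a vertex or an edge of the $7$-cycle. In the second case, points over different ends have $X$-distance at most $h/2$, so the simplex has $X$-diameter at most $h$. Hence $V_{3h/2}\subset W$, and it suffices to show that $H_n(W)\to H_n(V_{2h})$ is zero.

The seven complexes $W(X,f)$ meet along disjoint full simplices. Since $n\ge2$, the Mayer--Vietoris sequence shows that $H_n(W)$ is spanned by the images of the groups $H_n(W(X,f))$.

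The middle piece of $W(A,f)$ deformation retracts onto each of its ends $A(h)\times\{y\}$ and $A(h)\times\{y'\}$. So its union with either of the two simplices is contractible. Mayer--Vietoris then gives $H_n(W(A,f))\cong H_{n-1}(A(h))$, naturally in $A$. By Lemma~\ref{lem:samebars}, the map $H_n(W(O,f))\to H_n(W(X,f))$ is onto.

Finally, $W(O,f)\subset(O\times f)(2h)\subset V_{2h}$. The only pairs in $O\times f$ at distance greater than $2h$ are the $2n$ pairs $(x,y),(-x,y')$. So $(O\times f)(2h)$ is the boundary of a cross-polytope, a sphere of dimension $2n-1>n$. Its $H_n$ is zero.
\end{proof}

\begin{lem}\label{lem:survives}
For $X'\times Y$ and $2h\le t<3h$, the map $H_n(U_{h+1})\to H_n(V_t)$ is nonzero. Hence the structure maps from $h+1$ to $t$ in $PH_n(X',Y)$ and in $PH_n(X'\times Y)$ are both nonzero.
\end{lem}

\begin{proof}
Let $L$ be the Rips complex of $\Sigma_{2h}$ at scale $4h-2$ for the untruncated metric. By \eqref{eq:shell}, the inclusion $X'(1)\subset L$ is a homology isomorphism, and both complexes have the homology of $S^{n-1}$. By \eqref{eq:cycle}, $Y(h)\subset Y(t)$ is a homology isomorphism of circles. Put $K=V_t\cap(L\boxtimes Y(t))$. Then
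$$X'(1)\boxtimes Y(h)\subset K\subset L\boxtimes Y(t),$$
and the composite inclusion is an isomorphism on $H_n\cong\kappa$. So a generator $z$ of $H_n(X'(1)\boxtimes Y(h))$ is nonzero in $H_n(K)$.

Suppose that $\sigma\in V_t$ does not lie over a single point of $Y$. Two of its vertices over different points have $X'$-distance at most $t-h<2h$, so their untruncated distance is at most $2h-1$. It follows that $\sigma_{X'}$ has untruncated diameter at most $4h-2$, so $\sigma\in K$.

Thus $V_t$ is the union of $K$ and the disjoint simplices $\Delta^{X'\times\{y\}}$, $y\in Y$. Each of these meets $K$ in a copy of $L$. Since $H_n(L)=0$, Mayer--Vietoris shows that $H_n(K)\to H_n(V_t)$ is injective. So $z$ is nonzero in $H_n(V_t)$.

The first statement follows because $X'(1)\boxtimes Y(h)\subset U_{h+1}$. The second follows because the inclusion $U_{h+1}\subset V_t$ factors through both $U_t$ and $V_{h+1}$.
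\end{proof}

\subsection{Products determine the isometry class}\label{sec:rigidity}

We express numbers of distance non-increasing maps through Euler characteristics, and then apply the counting argument of Lov\'asz \cite{Lov}. Inclusion--exclusion of Euler characteristics over subspaces is also used for an inverse problem in \cite{SWB}.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
A \emph{weighted set} is a nonempty finite set $A$ with a symmetric function $w:A\times A\to\R_+$ that vanishes on the diagonal. Call $g:A\to X$ \emph{short} if $d_X(g(a),g(b))\le w(a,b)$ for all $a,b$. Let $\hom(A,X)$ be the number of short maps.

Choose $t>2\max w$. On $Y=A\times\{0,1\}$, let distinct points $(a,i)$ and $(b,j)$ have distance $t-w(a,b)$. All these distances lie in $[t/2,t]$, so they define a metric.

Let $\sigma\in(X\times Y)(t)$ satisfy $\sigma_Y=Y$. Since $(a,0)$ and $(a,1)$ have distance $t$, all vertices of $\sigma$ over these two points have the same $X$-coordinate $g(a)$. So $\sigma=\{(g(a),(a,i)):a\in A,\ i=0,1\}$. Conversely, a set of this form is a simplex exactly when $g$ is short. Each such simplex has odd dimension $2|A|-1$. By inclusion--exclusion,
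$$\sum_{\emptyset\ne Y'\subset Y}(-1)^{|Y\setminus Y'|}\chi\big((X\times Y')(t)\big)=\sum_{\sigma_Y=Y}(-1)^{\dim\sigma}=-\hom(A,X).$$
The left side is determined by the modules $PH_*(X\times Y')$. Therefore $\hom(A,X)=\hom(A,X')$ for every weighted set $A$.

Given a partition of $A$, weight its set of blocks by the minimum of $w$ between two blocks. The short maps on $A$ whose fibers form this partition correspond to the injective short maps on the set of blocks. By induction on $|A|$, the numbers of injective short maps $A\to X$ and $A\to X'$ are equal.

Taking $A=X$ and $A=X'$, we obtain injective distance non-increasing maps $X\to X'$ and $X'\to X$. Both are bijections, so $X$ and $X'$ have the same sum of pairwise distances. Hence neither map decreases any distance, and both are isometries.
\end{proof}

\section{Appendix: topological tools}\label{sec:appendix}

Let $F$ and $G$ be augmented chain complexes of $\kappa$-vector spaces, where $F$ has a chosen basis. A \emph{carrier} assigns to each basis element $c$ a subcomplex $\Phi(c)\subset G$, such that $\Phi(c')\subset\Phi(c)$ whenever $c'$ occurs in $\partial c$. A chain map $\varphi$ is \emph{carried} by $\Phi$ if it preserves the augmentation and $\varphi(c)\in\Phi(c)$ for all $c$. The word acyclic refers to reduced homology. The following is the acyclic carrier theorem \cite[\S13]{Mun}, in the range of degrees that its inductive proof uses.

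\begin{lem}\label{lem:carrier}
Let $0\le m\le\infty$.
\begin{enumerate}
\item[(a)] If $\widetilde H_{j-1}(\Phi(c))=0$ for every basis element $c$ of degree $j\le m$, then there is a chain map in degrees at most $m$ carried by $\Phi$.
\item[(b)] If $\widetilde H_j(\Phi(c))=0$ for every basis element $c$ of degree $j\le m$, then any two such maps are chain homotopic in degrees at most $m$. In particular, they send each cycle of degree at most $m$ to homologous cycles.
\end{enumerate}
\end{lem}

The next result is a case of the Vietoris--Begle theorem \cite{Beg}. It is stated for \v{C}ech homology, which agrees with simplicial homology on finite complexes.

\begin{thm}\label{thm:VB}
A continuous surjection of compact metric spaces with contractible fibers induces an isomorphism on \v{C}ech homology with coefficients in $\kappa$.
\end{thm}

The last result is due to Chudnovsky and to Meshulam \cite{Mes}; see also \cite{BG}. It is usually stated in terms of the total domination number of the complementary graph.

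\begin{thm}\label{thm:meshulam}
Suppose that for every set of at most $2k$ vertices of a finite flag complex, some vertex is equal or adjacent to each of them. Then the complex is $(k-1)$-connected.
\end{thm}

\end{document}
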